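\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cC{\mathcal{C}}
\def\sK{\mathscr{K}}
\def\dd{\mathbf{D}}
\def\nn{\mathbf{N}}
\def\Nopt{N_{\mathrm{opt}}}
\def\al{\alpha}
\def\de{\delta}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\Si{\Sigma}
\def\vh{\varphi}
\def\p{\partial}
\let\on=\operatorname

\title[The optimal exponent in quasianalytic Remez inequalities]{The optimal exponent in quasianalytic\\ Remez inequalities on tame sets}
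\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Remez inequality for functions in Denjoy--Carleman classes on tame compact sets, together with a matching lower bound for its exponent. The exponent is a Bang degree in which Bang's constant $e$ is replaced by $\pi/2$, up to an explicit error term, and it depends on the set only through its diameter. It never exceeds half of the exponent in the inequalities of Nazarov--Sodin--Volberg and Rainer. For the analytic weight and the Denjoy weights it has a smaller order of growth and is optimal up to a bounded factor. The inequality has no prefactor, needs no regularity of the weight, and holds for maps into any Banach space. The sets on which it is valid are exactly those that support the corresponding inequality for polynomials.
\end{abstract}

\keywords{Remez inequalities, quasianalytic functions, Bang degree, tame sets, weighted polynomial approximation}
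\subjclass[2020]{Primary 41A17, 26E10; Secondary 30D60, 26D10}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Remez inequality bounds a function on a compact set $K\subseteq\R^n$ by its values on a measurable subset $E$ of relative measure $\la=|E|/|K|>0$. For real polynomials $p$ of degree at most $d$ it reads
\begin{equation}\label{eq:poly}
 \|p\|_K\le T_{md}\Big(\frac{1+(1-\la)^\nu}{1-(1-\la)^\nu}\Big)\,\|p\|_E,
\end{equation}
where $T_k$ denotes the Chebyshev polynomial of degree $k$. On an interval, with $m=\nu=1$, this is due to Remez \cite{Remez}. On a convex body, with $m=1$ and $\nu=1/n$, it is due to Yu.\ Brudnyi and Ganzburg \cite{BG}. Pierzcha{\l}a \cite{P} proved \eqref{eq:poly}, with $m\in\N_{\ge1}$ and $\nu>0$ depending only on $K$, for a family of sets that may have cusps. We denote this family by $\sK(\R^n)$, as in \cite[Section 4.4]{R26}. It contains every compact subanalytic set that is \emph{fat}, i.e., equal to the closure of its interior.

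For quasianalytic functions, the role of $d$ is taken by the \emph{Bang degree} \cite{Bang}. A Remez inequality whose exponent is twice the Bang degree was found by Nazarov, Sodin, and Volberg \cite{NSV} on intervals. Rainer extended it to convex bodies \cite{R22} and then to $\sK(\R^n)$ \cite{R26}. The estimates of \cite{Bang,NSV} are also the input for the applications in \cite{BP,JM,R26b}.

The purpose of this paper is to find the correct exponent in these inequalities, and to remove the factors in them that depend on the regularity of the weight and on the dimension of the target.

\subsection{The Remez inequality on tame sets}

A \emph{weight} is a sequence $\mu=(\mu_j)_{j\ge1}$ with $0<\mu_1\le\mu_2\le\cdots$. Given $M_0>0$, put $M_j:=M_0\mu_1\cdots\mu_j$. A smooth map $f$ from a convex body $L\subseteq\R^n$ to a real Banach space is \emph{$(\mu,M_0)$-smooth} if
\begin{equation}\label{eq:smooth}
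 \sum_{|\al|=j}\frac{j!}{\al!}\,\|\p^\al f(x)\|\le M_j,\quad x\in L,
\end{equation}
for all $j\ge0$. A number $b\in(0,M_0)$ will serve as a lower bound for $\|f\|_K$. With $j_0:=\lceil\log(M_0/b)\rceil\ge1$ we define, for $\si>0$,
\[
 \dd(\si):=\sup\Big\{k\in\N:\sum_{j_0<j\le k}\frac1{\mu_j}<\si\Big\},
 \qquad \rho:=\sup_{j>j_0}\frac{j}{\mu_j}\in(0,\infty].
\]
The Bang degree for an interval of length $a$ is $\dd(ea)$. All values $\dd(\si)$ are finite if $\mu$ is quasianalytic, i.e., $\sum_j1/\mu_j=\infty$. If $\mu_j\ge j$, then $\rho\le1$. If $\mu_j/j\to\infty$, then $\rho\to0$ as $b\to0$.

The main theorem of \cite{R26} (Theorems 1.1 and 4.13 there) assumes $\mu_j\ge j$, $K\in\sK(\R^n)$, and $K\subseteq L$. It states that real $(\mu,M_0)$-smooth functions on $L$ with $\|f\|_K\ge b$ satisfy
\begin{equation}\label{eq:old}
 \|f\|_K\le(4e^{4+\gamma})^{\nn}\Big(\frac1{1-(1-\la)^{\nu_K}}\Big)^{\nn}\|f\|_E,
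 \qquad \nn=2\,\dd(e\,a_K),
\end{equation}
for some $\nu_K\in(0,1]$. Here $\gamma=\sup_{1\le t\le\nn}t\tilde\mu'(t)/\tilde\mu(t)$ for an increasing interpolant $\tilde\mu$ of $\mu$. The number $a_K$ is at least the Euclidean diameter of $K$, and it grows quadratically with the degree of the polynomial maps that parametrize $K$. For maps into $\R^m$, both the base and the exponent in \eqref{eq:old} are enlarged in terms of $m$.

Our main result is the following.

\begin{theorem}\label{t:main}
Let $K\in\sK(\R^n)$, let $L$ be its convex hull, and let $a$ be its diameter in the maximum norm. There is $\nu\in(0,1]$, depending only on $K$, with the following property. Let $\mu$ be any weight, let $M_0>b>0$, and assume that
\[
 N:=\dd\big(\min\{ea,\ \tfrac\pi2a+30\rho\}\big)
\]
is finite. Then every $(\mu,M_0)$-smooth map $f$ from $L$ to a Banach space with $\|f\|_K\ge b$ satisfies
\begin{equation}\label{eq:main}
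 \|f\|_K\le\Big(\frac{|K|^\nu}{|K|^\nu-(|K|-|E|)^\nu}\Big)^{N}\|f\|_E
\end{equation}
for all measurable $E\subseteq K$ with $|E|>0$.
\end{theorem}

We always have $N\le\nn/2$, and the cusps of $K$ have no effect on $N$. The prefactor of \eqref{eq:old} is gone, so the constant tends to $1$ as $|E|\to|K|$, as it does for polynomials. Theorem \ref{t:general} is a more general version: it uses only $N+1$ derivatives and identifies all compact sets on which \eqref{eq:main} holds.

\begin{remark}
The number $\nu$ need not equal $\nu_K$. On convex bodies one can keep $\nu=1/n$ at the cost of the prefactor $60^N$; see Proposition \ref{p:convex}. On an interval $I$ we obtain the constant $(60|I|/|E|)^N$, in place of the constant $(4e^{4+\gamma}|I|/|E|)^{2\dd(ea)}$ of \cite[Theorem B]{NSV}.
\end{remark}

\subsection{Optimality of the exponent}

Let $K$ be a nonempty fat compact set, with $L$ and $a$ as above. Let $\Nopt\in[0,\infty]$ be the infimum of all $\al\ge0$ with the following property: for each $(\mu,M_0)$-smooth $f:L\to\R$ with $\|f\|_K\ge b$ there is a constant $C_f$ such that
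\[
 \|f\|_K\le C_f\,|E|^{-\al}\,\|f\|_E\quad\text{for all measurable }E\subseteq K\text{ with }|E|>0.
\]
A lower bound for $\Nopt$ has to involve $\mu_1,\dots,\mu_{j_0}$, because $f$ is almost constant if $\mu_1$ is very small. We therefore use a companion of $\rho$, namely
\[
 \rho_*:=\sup_{j\ge1}\ \max\{j,j_0\}\,\Big(\frac b{M_j}\Big)^{1/j}.
\]

\begin{theorem}\label{t:optimal}
Let $\mu$ be any weight and $0<b\le M_0/2$. If $\frac\pi2a>200\rho_*$, then
\[
 \dd\big(\tfrac\pi2a-200\rho_*\big)\le\Nopt\le\dd\big(\tfrac\pi2a+30\rho\big).
\]
\end{theorem}

For the weights studied in \cite[Appendix A]{R26}, the two sides differ by a bounded factor.

\begin{corollary}\label{c:examples}
Let $0<b\le M_0/2$.
\begin{enumerate}
\item If $\mu_j=j$ and $a$ exceeds an absolute constant, then $\Nopt\asymp N\asymp j_0\,e^{\pi a/2}$ with absolute constants.
\item If $\mu_j=j(\log(ej))^s$ with $0<s\le1$, then $\Nopt\asymp N\asymp\dd(\frac\pi2a)$ as $b/M_0\to0$, with constants depending only on $a$ and $s$. For $s=1$ this means
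\[
 \Nopt\asymp N\asymp\Big(\log\frac{M_0}b\Big)^{\exp(\pi a/2)}.
\]
\end{enumerate}
\end{corollary}

For example, let $K=[0,1]$ and $\mu_j=j\log(ej)$. The exponent in \eqref{eq:old} grows like the power $e^e\approx15.15$ of $\log(M_0/b)$, and the true power is $e^{\pi/2}\approx4.81$.

\begin{remark}
We have not optimized the constants $30$, $60$, and $200$. Theorem \ref{t:optimal} does not determine $\Nopt$ if $\rho$ or $\rho_*$ is comparable to $a$ or larger.
\end{remark}

\subsection{Volume of sublevel sets}

Several applications in \cite{R26} pass through an estimate for sublevel sets. The version below holds on arbitrary compact sets.

\begin{corollary}\label{c:sublevel}
Let $K\subseteq\R^n$ be compact with $|K|>0$, and let $L$, $N$, $f$ be as in Theorem \ref{t:main}. Then
\[
 |\{x\in K:\|f(x)\|\le t\}|\le60\,n\,|L|\,\Big(\frac t{\|f\|_K}\Big)^{1/N},\quad t>0.
\]
In particular, $\int_K\|f(x)\|^{-\al}\,dx<\infty$ for $0<\al<1/N$.
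\end{corollary}

\subsection{Methods and related work}

Interpolation at well separated points of $E$ is taken from \cite{NSV}. We use it to produce approximate zeros of the successive derivatives of $f$, and then run the argument by which Bang \cite{Bang} counted exact zeros. This removes $\gamma$ and the factor $2$.

The constant $\pi/2$ comes from Carleman's method of Fourier transform and harmonic estimation \cite{Carleman}, and it has precedents there. It is remarked in \cite[\S1]{NSV} that Hirschman's work \cite{H} probably gives Bang's zero bound with a better constant (printed there as $2/\pi$) for sufficiently regular weights. Matsaev and Sodin \cite{MS} found the sharp decay of flat functions in non-quasianalytic classes on the whole line. Our functions are controlled only on a bounded interval, need not vanish anywhere, and belong to a class with an arbitrary weight. We reduce to a half-line by a change of variable that is a contraction in a complex strip, so that the derivative bounds change only by a constant factor. The lower bound rests on the classical duality with weighted polynomial approximation; cf.\ \cite[Section 2.2]{MS}.

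The passage to convex bodies follows \cite{BG,R22}. On tame sets we compare $f$ with a localized Taylor polynomial and apply \eqref{eq:poly}. Remez inequalities for smooth functions were derived from polynomial approximation before by Yomdin \cite{Y}.

\subsection{Organization of the paper}

Section \ref{s:prelim} fixes terminology, and Section \ref{s:Remez} states the general inequalities. The univariate one is proved in Sections \ref{s:Bang} and \ref{s:pi}, and the one on tame sets in Section \ref{s:tame}. Section \ref{s:lower} contains the proof of Theorem \ref{t:optimal}, and Appendix \ref{s:examples} that of Corollary \ref{c:examples}.

\subsection{Notation}

For $x\in\R^n$, $|x|$ is the Euclidean norm and $|x|_\infty$ the maximum norm. For a set $E$, $|E|$ is its Lebesgue measure and $\|f\|_E:=\sup_{x\in E}\|f(x)\|$. Empty sums are $0$ and empty products are $1$.

\section{Weights, the Bang degree, and Remez sets}\label{s:prelim}

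\subsection{The degree}

Let $\mu$ be a weight and $M_0>b>0$. We write
\[
 \Si(k,l):=\sum_{k<j\le l}\frac1{\mu_j},\qquad N(a):=\dd\big(\min\{ea,\tfrac\pi2a+30\rho\}\big),\quad a>0.
\]
Both $\dd$ and $N(\cdot)$ are increasing and at least $j_0$. If $\dd(\si)$ is finite, then
\begin{equation}\label{eq:D}
 \Si(j_0,\dd(\si))<\si\le\Si(j_0,\dd(\si)+1).
\end{equation}

\begin{definition}[Finite smoothness]
As in \cite{R26}, a map is called \emph{$(\mu^{|k},M_0)$-smooth} if it is of class $\cC^k$ and satisfies \eqref{eq:smooth} for $0\le j\le k$.
\end{definition}

This property passes from $f$ to $t\mapsto f(x+tv)$ whenever $|v|_\infty\le1$. It is also preserved under composition with a linear functional of norm at most $1$.

\subsection{Remez sets}

We use only one property of the sets in $\sK(\R^n)$.

\begin{definition}[Remez sets]
A compact set $K\subseteq\R^n$ with $|K|>0$ is a \emph{Remez set} if there are $\ka\in(0,1]$ and $\de_0\in(0,1)$ such that
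\begin{equation}\label{eq:P}
 \|p\|_K\le\exp(d\,\de^\ka)\,\|p\|_E
\end{equation}
whenever $p$ is a real polynomial of degree at most $d$, $0<\de\le\de_0$, and $E\subseteq K$ is measurable with $|K\setminus E|\le\de|K|$.
\end{definition}

\begin{lemma}\label{l:tame}
Every $K\in\sK(\R^n)$ is a Remez set.
\end{lemma}

\begin{proof}
For $0\le u\le\frac12$ we have $T_k(\frac{1+u^2}{1-u^2})\le(\frac{1+u}{1-u})^k\le e^{3ku}$. Thus, for small $\de$, Pierzcha{\l}a's inequality \eqref{eq:poly} gives $\|p\|_K\le\exp(3md\,\de^{\nu/2})\|p\|_E$. Take $\ka=\min\{1,\nu/4\}$ and $\de_0$ small.
\end{proof}

\section{Quasianalytic Remez inequalities}\label{s:Remez}

Throughout this section, $\mu$ is an arbitrary weight and $M_0>b>0$.

\subsection{Univariate functions}

\begin{theorem}\label{t:uni}
Let $J$ be a compact interval with $|J|\le a$, and assume $N=N(a)<\infty$. Let $f:J\to\R$ be $(\mu^{|N+1},M_0)$-smooth with $\|f\|_J\ge b$. Then
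\begin{equation}\label{eq:uni}
 \|f\|_I\le\Big(\frac{60\,|I|}{|E|}\Big)^N\|f\|_E
\end{equation}
for all compact intervals $I\subseteq J$ and all measurable $E\subseteq I$ with $|E|>0$.
\end{theorem}

We prove this with $N=\dd(ea)$ in Section \ref{s:Bang} and with $N=\dd(\frac\pi2a+30\rho)$ in Section \ref{s:pi}.

\subsection{Convex bodies}

\begin{proposition}\label{p:convex}
Let $L\subseteq\R^n$ be a convex body and let $w\in L$ satisfy $|x-w|_\infty\le a$ for all $x\in L$. Assume $N=N(a)<\infty$, and let $f:L\to\R$ be $(\mu^{|N+1},M_0)$-smooth with $|f(w)|\ge b$. For measurable $E\subseteq L$ with $|E|>0$,
\[
 |f(w)|\le\Big(\frac{60}{1-(1-|E|/|L|)^{1/n}}\Big)^N\|f\|_E\le\Big(\frac{60\,n\,|L|}{|E|}\Big)^N\|f\|_E.
\]
\end{proposition}

\begin{proof}
We may take $E$ closed. For a unit vector $\theta$, let $R(\theta)$ be the length of the segment $L\cap(w+[0,\infty)\theta)$, and let $\tau(\theta)$ be the proportion of it that lies in $E$. In polar coordinates,
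\[
 |L|=\int\frac{R^n}n\,d\theta,\qquad|E|\le\int\frac{R^n}n\big(1-(1-\tau)^n\big)\,d\theta.
\]
So some nondegenerate segment has $\tau\ge1-(1-|E|/|L|)^{1/n}\ge|E|/(n|L|)$. Parametrize it with unit speed in the maximum norm and apply Theorem \ref{t:uni}.
\end{proof}

\subsection{General compact sets}

\begin{theorem}\label{t:general}
Let $K\subseteq\R^n$ be compact with $|K|>0$. Let $L$ be its convex hull and $a$ its diameter in the maximum norm. Consider all $\mu$, $M_0$, $b$ with $N=N(a)<\infty$, all $(\mu^{|N+1},M_0)$-smooth maps $f$ from $L$ to a Banach space with $\|f\|_K\ge b$, and all measurable $E\subseteq K$ with $|E|>0$.
\begin{enumerate}
\item We always have $\|f\|_K\le(60\,n\,|L|/|E|)^N\|f\|_E$.
\item There is $\nu\in(0,1]$ such that \eqref{eq:main} holds for all these data if and only if $K$ is a Remez set.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{s:tame}. Theorem \ref{t:main} follows from (2) and Lemma \ref{l:tame}. Corollary \ref{c:sublevel} follows from (1), with the sublevel set in the role of $E$.

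\section{Approximate zeros and Bang's argument}\label{s:Bang}

\subsection{Preparatory results}

\begin{lemma}\label{l:interp}
Let $I$ be a compact interval, $E\subseteq I$ closed with $|E|>0$, $N\ge1$, and $f\in\cC^N(I)$ real valued. Put $A:=(4e|I|/|E|)^N\|f\|_E$.
\begin{enumerate}
\item There are points $\min E\le y_N\le\dots\le y_0\le\max E$ with $|f^{(j)}(y_j)|\le\frac A{2e}\frac{j!}{|I|^j}$ for $0\le j\le N$.
\item For $0\le j\le N$ we have $\|f\|_I\le\frac A2+\|f^{(j)}\|_I\frac{|I|^j}{j!}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_0<\dots<x_N$ in $E$ with gaps at least $|E|/N$. Let $P$ be the polynomial of degree at most $N$ that interpolates $f$ at these points. Differentiating Lagrange's formula gives
\begin{equation}\label{eq:Lagrange}
 \|P^{(j)}\|_I\le j!\binom Nj|I|^{N-j}\,\|f\|_E\sum_{i=0}^N\frac{(N/|E|)^N}{i!\,(N-i)!}\le\frac A{2e}\frac{j!}{|I|^j},
\end{equation}
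because $\binom Nj\le2^{N-1}$ and $N^N/N!\le e^{N-1}$. By Rolle's theorem, we can successively choose $N+1-j$ zeros of $(f-P)^{(j)}$ that interlace those chosen for $(f-P)^{(j-1)}$. Taking for $y_j$ the largest of them proves (1).

Assertion (2) is trivial for $j=0$ and follows from the mean value theorem for $j=1$. For $j\ge2$, interpolate as above with $j-1$ in place of $N$. By \eqref{eq:Lagrange}, the interpolant is bounded by $A/2$ on $I$. The Lagrange remainder is at most $\|f^{(j)}\|_I|I|^j/j!$.
\end{proof}

The next lemma is Bang's argument \cite{Bang}, \cite[\S3]{NSV}, in a form that tolerates errors at the zeros.

\begin{lemma}\label{l:Bang}
Let $y_N\le\dots\le y_0\le x$, and let $f$ be real and $(\mu^{|N+1},M_0)$-smooth on an interval containing these points. Assume
\begin{equation}\label{eq:zeros}
 |f^{(j)}(y_j)|<e^{-N-1}M_j,\quad0\le j\le N.
\end{equation}
If $1\le q\le N$ is an integer with $\Si(q,N+1)\ge e(x-y_N)$, then
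\[
 |f^{(j)}(x)|<e^{j-q}M_j,\quad0\le j<q.
\]
\end{lemma}

\begin{proof}
Assume $y_N=0$ and put $y_{N+1}:=0$. Let $\psi$ be the continuous piecewise affine function with $\psi(0)=N+1$ that has slope $-e\mu_i$ while its values lie in $(i-1,i)$. It reaches the value $q$ at time $\Si(q,N+1)/e\ge x$. Hence $\psi\ge q$ on $[0,x]$.

We show by downward induction on $j\le N+1$ that
\[
 |f^{(j)}(t)|\le e^{j-\psi(t)}M_j,\quad t\in[y_j,x],
\]
with strict inequality if $\psi(t)>j$. If $\psi(t)\le j$, this follows from $|f^{(j)}|\le M_j$. That covers $j=N+1$. If $\psi(t)>j$, then $-\psi'\ge e\mu_{j+1}$ almost everywhere on $[0,t]$. By \eqref{eq:zeros} and the induction hypothesis,
\begin{align*}
 \frac{|f^{(j)}(t)|}{M_j}&<e^{-N-1}+\int_{y_j}^te\mu_{j+1}\,e^{j-\psi(u)}\,du\\
 &\le e^{-N-1}+e^{j-\psi(t)}-e^{j-N-1}\le e^{j-\psi(t)}.
\end{align*}
Now take $t=x$.
\end{proof}

\subsection{Proof of Theorem \ref{t:uni} for \texorpdfstring{$N=\dd(ea)$}{N=D(ea)}}\label{ss:first}

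We may assume that $M_0=1$ and that $E$ is closed. Fix $x_*\in J$ with $|f(x_*)|\ge b\ge e^{-j_0}$. After a reflection, $E_1:=E\cap(-\infty,x_*]$ has measure at least $|E|/2$. Put $A:=(4e|I|/|E_1|)^N\|f\|_{E_1}$. Since $8e^2<60$, it suffices to refute
\begin{equation}\label{eq:contra}
 \|f\|_I>e^NA.
\end{equation}
Assume \eqref{eq:contra}. Lemma \ref{l:interp}(2) gives $M_j|I|^j/j!\ge\frac12\|f\|_I>\frac12e^NA$ for $0\le j\le N$. So Lemma \ref{l:interp}(1) yields points $y_N\le\dots\le y_0\le x_*$ in $I$ that satisfy \eqref{eq:zeros}. Up to here the value of $N$ has played no role.

By \eqref{eq:D}, $\Si(j_0,N+1)\ge ea\ge e(x_*-y_N)$. Lemma \ref{l:Bang} with $q=j_0$ gives $|f(x_*)|<e^{-j_0}$, a contradiction. \qed

\section{Replacing \texorpdfstring{$e$ by $\pi/2$}{e by pi/2}}\label{s:pi}

Assume $\rho<\infty$. Replacing $f(t)$ by $f(\rho t)/M_0$ replaces $\mu$ by $\rho\mu$ and $a$ by $a/\rho$, so we may assume $M_0=\rho=1$. We then raise $\mu_1,\dots,\mu_{j_0}$ to the value $\mu_{j_0+1}$. This enlarges the class of functions and does not change $\dd$. Thus, throughout this section,
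\begin{equation}\label{eq:norm}
 M_0=1,\qquad\mu_1=\dots=\mu_{j_0+1}\ge2,\qquad\mu_j\ge j\quad\text{for all }j\ge1.
\end{equation}
In particular, the sequence $M_j/j!$ is increasing.

\subsection{Propagation of smallness from a point}

\begin{proposition}\label{p:prop}
Assume \eqref{eq:norm}. Let $a>0$ and let $q$ be an integer with $\Si(j_0,q)\ge\frac\pi2a+24$. If $f:[0,a]\to\R$ is $(\mu^{|q},1)$-smooth and
\[
 |f^{(j)}(0)|\le e^{j-q}M_j,\quad0\le j<q,
\]
then $|f(a)|<e^{-j_0}$.
\end{proposition}

\begin{proof}
Put $k:=\dd(e)$ and $p:=\lfloor q/2\rfloor$. Then $k\ge j_0+1\ge2$. From $\Si(j_0,k)<e$ and $\Si(p,q)\le(q-p)/(p+1)\le1$ we get
\begin{equation}\label{eq:kp}
 \Si(k,p)\ge\tfrac\pi2a+20.2.
\end{equation}
Hence $p>k$ and $\log(p/k)\ge\Si(k,p)\ge20$, so certainly $q\ge7k$. Moreover, $e\le\Si(j_0,k+1)\le k/\mu_{j_0+1}$, which gives $M_1\le M_2=\mu_{j_0+1}^2\le k^2$.

\emph{Step 1: Passing to a half-line.} Fix $t_0\in[0,a+1]$ and define
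\[
 \vh(z):=a-\log\big(1+(e^a-1)e^{-z}\big),\qquad\chi(z):=\frac1{\cosh((z-t_0)/2)}.
\]
Both functions are holomorphic for $|\on{Im}z|<\pi$, and $\vh$ maps $[0,\infty)$ increasingly onto $[0,a)$. We have $\vh'=\zeta/(1+\zeta)$ with $\zeta=(e^a-1)e^{-z}$. If $|\on{Im}z|\le\pi/2$, then $\on{Re}\zeta\ge0$ and so $|\vh'(z)|\le1$. Also, $|\cosh(u+iv)|\ge\cosh u\cos v$ for real $u,v$. Therefore, for $t\in\R$ and $|z|\le\pi/2$,
\begin{equation}\label{eq:contraction}
 |\vh(t+z)-\vh(t)|\le|z|,\qquad|\chi(t+z)|\le\sqrt2\,e^{\pi/4}\chi(t)\le3.2\,\chi(t).
\end{equation}

Let $h:=(f\circ\vh)\,\chi$ on $[0,\infty)$. We estimate its derivatives through the Taylor polynomial of $f$, as in \cite[Proposition 5.2]{R26}. For $l\le q$, the number $h^{(l)}(t)/l!$ is the coefficient of $z^l$ in
\[
 \chi(t+z)\sum_{j=0}^l\frac{f^{(j)}(\vh(t))}{j!}\,\big(\vh(t+z)-\vh(t)\big)^j.
\]
By \eqref{eq:contraction} and Cauchy's estimate on $|z|=\pi/2$,
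\[
 \frac{|h^{(l)}(t)|}{l!}\le3.2\,\chi(t)\sum_{j=0}^l\frac{|f^{(j)}(\vh(t))|}{j!}\Big(\frac2\pi\Big)^{l-j}.
\]
Now $M_j/j!$ increases, $3.2/(1-2/\pi)<9$, $\chi\le1$ on $\R$, and $\int_\R\chi=2\pi$. It follows that
\begin{equation}\label{eq:h}
 \int_0^\infty|h^{(l)}(t)|\,dt\le60\,M_l,\qquad|h^{(l)}(0)|\le9\,e^{l-q}M_l,\qquad0\le l\le p.
\end{equation}

\emph{Step 2: The Laplace transform on the imaginary axis.} The function
\[
 H(s):=h'(0)+\int_0^\infty h''(t)e^{-st}\,dt
\]
is bounded and continuous for $\on{Re}s\ge0$ and holomorphic for $\on{Re}s>0$. The Laplace transform of $h-h(0)$ is $H(s)/s^2$. For $2\le l\le p$ and $s\ne0$, integration by parts gives
\[
 H(s)=\sum_{j=1}^{l-1}h^{(j)}(0)\,s^{1-j}+s^{2-l}\int_0^\infty h^{(l)}(t)e^{-st}\,dt.
\]
Given real $\xi\ne0$, let $l$ be the largest index in $[3,p]$ with $\mu_l\le|\xi|$, and let $l=2$ if there is none. Then $M_j|\xi|^{1-j}\le M_1$ for $1\le j<l$, and $\sum_{j<l}e^{j-q}\le e^{p-q}\le e^{-p}$. By \eqref{eq:h},
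\[
 |H(i\xi)|\le9k^2e^{-p}+60k^2\prod_{j=3}^p\min\{1,\mu_j/|\xi|\}.
\]
Let $m(r)$ be the number of indices $j$ with $k<j\le p$ and $\mu_j\le r$. By \eqref{eq:norm}, $m(r)\le r$, and $m(r)=0$ for $r\le k$. The function
\[
 \omega(\xi):=\int_0^{\min\{|\xi|,p\}}\frac{m(r)}r\,dr
\]
is bounded by $p$ and by $\sum_{k<j\le p}\log^+(|\xi|/\mu_j)$. Consequently,
\begin{equation}\label{eq:boundary}
 |H(i\xi)|\le69\,k^2e^{-\omega(\xi)},\quad\xi\in\R.
\end{equation}

\emph{Step 3: Harmonic estimation.} Seen from a point $k+i\tau$ of the right half-plane, the harmonic measure of $\{i\xi:|\xi|>r\}$ is smallest for $\tau=0$, where it equals $\frac2\pi\arctan(k/r)$. Since $\arctan u\ge u-u^3/3$ for $u\ge0$, the Poisson integral of $\omega$ at $k+i\tau$ is at least
\begin{align*}
 \frac2\pi\int_0^p\arctan\Big(\frac kr\Big)\frac{m(r)}r\,dr
 &\ge\frac2\pi\Big(k\sum_{k<j\le p}\Big(\frac1{\mu_j}-\frac1p\Big)-\frac{k^3}3\int_k^\infty\frac{dr}{r^3}\Big)\\
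 &\ge\frac{2k}\pi\Big(\Si(k,p)-\frac76\Big)\ge k(a+12).
\end{align*}
The last step uses \eqref{eq:kp}. As $H$ is bounded, \eqref{eq:boundary} implies $|H(k+i\tau)|\le69k^2e^{-k(a+12)}$ for all $\tau\in\R$. We invert the Laplace transform along $\on{Re}s=k$ and use $\chi(t_0)=1$ and $|h(0)|\le e^{-q}$:
\begin{align*}
 |f(\vh(t_0))|=|h(t_0)|&\le e^{-q}+\frac{69k^2e^{k(t_0-a-12)}}{2\pi}\int_\R\frac{d\tau}{k^2+\tau^2}\\
 &\le e^{-7k}+35\,k\,e^{-11k}<e^{-6k}.
\end{align*}
Since $t_0\in[0,a+1]$ was arbitrary, $\|f\|_{[0,\vh(a+1)]}<e^{-6k}$.

\emph{Step 4: The endpoint.} Let $I:=[a-\min\{1,a\},a]$ and $E:=I\cap[0,\vh(a+1)]$. We have
\[
 a-\vh(a+1)\le(1-e^{-a})/e\le|I|/e,
\]
so $|E|\ge0.6\,|I|$. Suppose $|f(a)|\ge e^{-j_0}$. Since $|I|\le1$ and $k+1\le q$, the result of Section \ref{ss:first} applies on $I$ with $b=e^{-j_0}$ and exponent $k=\dd(e)$. It gives
\[
 e^{-j_0}\le100^k\|f\|_E<100^ke^{-6k}<e^{-k},
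\]
which contradicts $k>j_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:uni} for \texorpdfstring{$N=\dd(\frac\pi2a+30\rho)$}{the sharp degree}}

Under \eqref{eq:norm}, we have $\Si(j_0,N+1)\ge\frac\pi2a+30$. Define $x_*$, $E_1$, and $A$ as in Section \ref{ss:first}, and assume \eqref{eq:contra}.

We claim that there are points $y_N\le\dots\le y_0\le x_*$ in $I$ that satisfy \eqref{eq:zeros} and $y_0-y_N\le2$. If $|I|\le2$, this was shown in Section \ref{ss:first}. Otherwise, divide $I$ into intervals whose lengths lie in $[1,2]$. One of them, $I'$, satisfies $|E_1\cap I'|/|I'|\ge|E_1|/|I|$. Lemma \ref{l:interp}(1) on $I'$ gives points with
\[
 |f^{(j)}(y_j)|\le\frac{A}{2e}\,j!<e^{-N-1}M_j,
\]
because $j!\le M_j$ and $e^NA<\|f\|_I\le1$. This proves the claim.

Let $q$ be the largest integer with $\Si(q,N+1)\ge2e$. Then $j_0\le q\le N$ and $\Si(q,N+1)<2e+\frac12<6$. Hence $\Si(j_0,q)\ge\frac\pi2a+24$. Lemma \ref{l:Bang} with $x=y_0$ gives $|f^{(j)}(y_0)|<e^{j-q}M_j$ for $0\le j<q$. In particular $|f(y_0)|<e^{-j_0}$, so $y_0<x_*$. Proposition \ref{p:prop}, applied on $[y_0,x_*]$, yields $|f(x_*)|<e^{-j_0}$. This contradiction completes the proof of Theorem \ref{t:uni}. \qed

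\section{Proof of the inequality on Remez sets}\label{s:tame}

In this section we prove Theorem \ref{t:general}. Choose $w\in K$ with $\|f(w)\|=\|f\|_K$, and compose $f$ with a functional of norm $1$ that attains its norm at $f(w)$. This preserves $\|f\|_K$ and the hypotheses, and it does not increase $\|f\|_E$. So we may assume that $f$ is real and $|f(w)|=\|f\|_K\ge b$. Part (1) now follows from Proposition \ref{p:convex}.

\subsection{Subsets of almost full measure}

\begin{proposition}\label{p:full}
Let $K$ be a Remez set with constants $\ka$, $\de_0$. There is $\de_1\in(0,1)$, depending only on $K$, such that, in the setting of Theorem \ref{t:general},
\[
 \|f\|_K\le\exp(N\de^{\ka/10})\,\|f\|_E\quad\text{ if }0<\de\le\de_1\text{ and }|K\setminus E|\le\de|K|.
\]
\end{proposition}

\begin{proof}
Put $\ep:=\de^{\ka/5}$. All smallness conditions on $\de$ below depend only on $n$, $\ka$, $\de_0$, and $|L|/|K|$. By \eqref{eq:D}, $\Si(j_0,N+1)\ge a$. This sum has at most $N$ terms, and they decrease. Hence
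\begin{equation}\label{eq:average}
 \Si(j_0,k)\ge(k-j_0)\,\frac aN,\quad j_0\le k\le N+1.
\end{equation}
We shall use the quadratic polynomial
\[
 Q(x):=1-u(x)^2,\qquad u(x):=\frac{|x-w|}{\sqrt n\,a}.
\]
It satisfies $0\le Q\le1$ on $K$ and $Q(w)=1$.

\emph{Case 1: $j_0\le\ep N$.} Let $B$ be the closed Euclidean ball with center $w$ and radius $\ep a$. If $|K\cap B|\le2\de|K|$, then \eqref{eq:P} for $Q$ and $K\setminus B$ gives
\[
 1\le\exp\big(2(2\de)^\ka\big)\,(1-\ep^2/n)\le\exp(4\ep^5-\ep^2/n),
\]
which is false for small $\de$. Therefore $|E\cap B|\ge\de|K|$.

The degree $N':=N(\ep a)\le N$ satisfies $\Si(j_0,N')<e\ep a$. By \eqref{eq:average}, $N'\le j_0+e\ep N\le4\ep N$. Proposition \ref{p:convex} on $L\cap B$ gives, for small $\de$,
\[
 |f(w)|\le\Big(\frac{60\,n\,|L|}{\de\,|K|}\Big)^{4\ep N}\|f\|_E\le\exp(N\sqrt\ep)\,\|f\|_E.
\]

\emph{Case 2: $j_0>\ep N$.} Put $k:=j_0+1\le N+1$. By \eqref{eq:average}, $\mu_k\le N/a\le k/(\ep a)$. Also $M_k\le M_0\mu_k^k$ and $M_0\le e^k|f(w)|$. Let $P$ be the Taylor polynomial of $f$ at $w$ of degree $k-1$. Since $k!\ge(k/e)^k$,
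\[
 |f(x)-P(x)|\le\frac{M_k|x-w|^k}{k!}\le|f(w)|\Big(\frac{e^2\sqrt n\,u(x)}\ep\Big)^k,\quad x\in K.
\]
Let $l:=\lceil\ep^{-4}\rceil$ and $R:=P\,Q^{lk}$. On $K$ we have $uQ^l\le ue^{-lu^2}\le l^{-1/2}\le\ep^2$, and thus
\[
 |R|\le|f|+|f(w)|\,(e^2\sqrt n\,\ep)^k.
\]
Moreover, $R(w)=f(w)$ and $\deg R\le(2l+1)k\le5\ep^{-4}k$. Since $\de^\ka=\ep^5$, inequality \eqref{eq:P} for $R$ yields
\[
 |f(w)|\le e^{5\ep k}\|f\|_E+|f(w)|\,(e^{2+5\ep}\sqrt n\,\ep)^k.
\]
For small $\de$ the last term is at most $8\sqrt n\,\ep\,|f(w)|$. Using $k\le2N$, we obtain, again for small $\de$,
\[
 |f(w)|\le\frac{e^{10\ep N}}{1-8\sqrt n\,\ep}\,\|f\|_E\le\exp(N\sqrt\ep)\,\|f\|_E.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:general}(2)}

Let $K$ be a Remez set and put
\[
 \nu:=\min\Big\{\frac\ka{10},\ \frac{\de_1|K|}{60\,n\,|L|}\Big\},\qquad\de:=1-\frac{|E|}{|K|}.
\]
We have to show $\|f\|_K\le(1-\de^\nu)^{-N}\|f\|_E$. For $0<\de\le\de_1$ this follows from Proposition \ref{p:full}, because $\exp(\de^{\ka/10})\le\exp(\de^\nu)\le(1-\de^\nu)^{-1}$. For $\de=0$, let the parameter in that proposition tend to $0$. For $\de>\de_1$ we have
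\[
 1-\de^\nu\le\nu\log\frac1\de\le\frac{\nu(1-\de)}{\de_1}\le\frac{|E|}{60\,n\,|L|},
\]
so part (1) applies.

Conversely, assume that \eqref{eq:main} holds on $K$ for all data. Let $p$ be a polynomial of degree at most $d$, where $d\ge1$, with $\|p\|_K=1$. Below, $C_1,C_2,C_3>1$ depend only on $K$. The Brudnyi--Ganzburg inequality gives $|p|\le C_1^d$ on $L+[-1,1]^n$. Bernstein's growth estimate in each variable and Cauchy's estimate then give $\sum_\al|\p^\al p(x)|/\al!\le C_2^d$ for $x\in L$. So $p$ is $(\mu,C_2^d)$-smooth for $\mu_j=j$. With $b=1$, \eqref{eq:analytic} below shows $N\le(j_0+1)e^{ea}\le C_3d$. Hence $\|p\|_K\le(1-\de^\nu)^{-C_3d}\|p\|_E$ whenever $|K\setminus E|\le\de|K|$ and $\de<1$. For small $\de$ this implies \eqref{eq:P} with $\ka=\nu/2$. \qed

\section{Functions with a zero of high order}\label{s:lower}

\subsection{Construction on the line}

\begin{proposition}\label{p:lower}
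Let $\mu$ be a weight, $0<b\le M_0/2$, and $\rho_*<\infty$. Let $k\ge j_0$ be an integer and
\[
 x\ge\tfrac2\pi\,\Si(j_0,k)+120\rho_*.
\]
Then there is a smooth function $g:\R\to\R$ with $\|g^{(j)}\|_\R\le M_j$ for all $j\ge0$, $g^{(j)}(0)=0$ for $0\le j<k$, and $g(x)\ge b$.
\end{proposition}

\begin{proof}
By scaling we may assume $M_0=\rho_*=1$. Then
\begin{equation}\label{eq:rhostar}
 b/M_j\le\max\{j,j_0\}^{-j},\quad j\ge1.
\end{equation}
For $j\ge j_0$ this gives $\mu_j^j\ge M_j\ge e^{-j_0}j^j$, and so $\mu_j\ge j/e$. Thus
\[
 T(\xi):=\sup_{j\ge0}\frac{|\xi|^j}{M_j}=\prod_{j\ge1}\max\{1,|\xi|/\mu_j\}
\]
is a finite continuous function on $\R$ that grows faster than every polynomial. We claim that no complex polynomial $P$ of degree less than $k$ satisfies
\begin{equation}\label{eq:approx}
 |P(\xi)-e^{-ix\xi}|\le b\,T(\xi),\quad\xi\in\R.
\end{equation}

Suppose the claim holds. By the Hahn--Banach theorem in $\cC_0(\R)$, there is a complex measure $\eta$ of total variation at most $1$ that annihilates $\xi^j/T(\xi)$ for $0\le j<k$ and satisfies $\int e^{-ix\xi}\,T(\xi)^{-1}\,d\eta(\xi)\ge b$. Since $|\xi|^j/T(\xi)\le M_j$ for all $j$, the function
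\[
 g(t):=\on{Re}\int_\R\frac{e^{-it\xi}}{T(\xi)}\,d\eta(\xi)
\]
has the required properties.

To prove the claim, assume \eqref{eq:approx}. By \eqref{eq:rhostar}, for $|\xi|\le\mu_k$,
\[
 b\,T(\xi)\le\Omega(\xi):=\max\{1,|\xi|/j_0\}^{j_0}\prod_{j_0<j\le k}\max\{1,|\xi|/\mu_j\}.
\]
So $|P|\le2\Omega$ on $[-\mu_k,\mu_k]$. For $|\xi|\ge\mu_k$, Chebyshev's growth estimate gives $|P(\xi)|\le(2|\xi|/\mu_k)^k\cdot2\Omega(\mu_k)$. Altogether,
\begin{equation}\label{eq:Pbound}
 \log|P(\xi)|\le\log2+\sum_{r\in\Lambda}\log^+\frac{|\xi|}r,\quad\xi\in\R,
\end{equation}
where the multiset $\Lambda$ consists of $j_0$ copies of $j_0$, the numbers $\mu_j$ for $j_0<j\le k$, and $k$ copies of $\mu_k/2$. Every $r\in\Lambda$ is at least $1/(2e)>1/6$, and
\[
 \sum_{r\in\Lambda}\frac1r\le\Si(j_0,k)+1+2e,\qquad
 \sum_{r\in\Lambda}\frac1{r^3}\le1+e^3\sum_{j\ge2}\frac1{j^3}+8e^3<6^3.
\]
For $\on{Im}z>0$ and $|z|<1$, the Poisson integral of $\log^+|\xi|$ at $z$ equals
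\[
 \frac1\pi\on{Im}\int_1^\infty\frac{2z\log\xi}{\xi^2-z^2}\,d\xi=\frac2\pi\on{Im}\sum_{j\ge0}\frac{z^{2j+1}}{(2j+1)^2}\le\frac2\pi\on{Im}z+0.15\,|z|^3.
\]
In the upper half-plane, $\log|P|$ is at most the Poisson integral of its boundary values. Put $G(z):=P(z)e^{ixz}$. From \eqref{eq:Pbound}, the assumption on $x$, and $\frac2\pi(1+2e)<5$, we get
\begin{equation}\label{eq:G}
 |G(z)|\le3\,e^{-115\on{Im}z}\quad\text{ for }|z|\le\tfrac16,\ \on{Im}z\ge0.
\end{equation}
In particular, $|G-1|\le4$ on this half-disk. On its diameter, \eqref{eq:approx} and \eqref{eq:rhostar} give $|G(\xi)-1|\le\max\{b,|\xi|\}\le\frac12$. The harmonic measure of the semicircle at $z_0=i/48$ is $\frac4\pi\arctan\frac18<\frac16$. By the two constants theorem,
\[
 |G(z_0)-1|\le2^{-5/6}\,4^{1/6}=2^{-1/2}.
\]
Hence $|G(z_0)|>0.29$. But \eqref{eq:G} gives $|G(z_0)|\le3e^{-115/48}<0.28$. This contradiction proves the claim.
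\end{proof}

\subsection{Proof of Theorem \ref{t:optimal}}

The upper bound follows from Theorem \ref{t:general}(1).

For the lower bound, let $k\ge j_0$ be any integer with $\Si(j_0,k)<\frac\pi2a-200\rho_*$. After a translation and a permutation of the coordinates, $x_1$ has minimum $0$ and maximum $a$ on $K$. Since $K$ is fat, it has an interior point $z$ with $z_1\le7\rho_*$. As $400/\pi>127$,
\[
 a-z_1\ge\tfrac2\pi\,\Si(j_0,k)+120\rho_*.
\]
Let $g$ be the function that Proposition \ref{p:lower} provides for the point $a-z_1$, and set $f(x):=g(x_1-z_1)$. Then $f$ is $(\mu,M_0)$-smooth and $\|f\|_K\ge b$. There is $c>0$ such that, for small $\ep>0$, the sets $E_\ep:=\{x\in K:|x_1-z_1|\le\ep\}$ satisfy
\[
 |E_\ep|\ge c\,\ep,\qquad\|f\|_{E_\ep}\le M_k\,\ep^k/k!.
\]
Letting $\ep\to0$ shows that $\Nopt\ge k$. \qed

\appendix

\section{The analytic weight and the Denjoy weights}\label{s:examples}

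We prove Corollary \ref{c:examples}. Let $\mu_j=j(\log(ej))^s$ with $0\le s\le1$, and put $\ell:=\log(ej_0)$.

\begin{lemma}\label{l:rho}
We have $\rho\le\ell^{-s}$ and $\rho_*\le4e\,\ell^{-s}$.
\end{lemma}

\begin{proof}
The first bound is clear. Fix $j\ge1$ and put $J:=\max\{j,j_0\}$. For $1\le i\le j$ we have $\ell/\log(ei)\le1+\log(J/i)\le J/i$, and hence $(\ell/\log(ei))^s\le J/i$. Together with $b/M_0\le e^{1-j_0}$, this gives
\[
 (J\ell^s)^j\,\frac b{M_j}\le e^{1-j_0}\Big(\frac{J^j}{j!}\Big)^2.
\]
If $j\ge j_0$, the right-hand side is at most $e^{2j}$. If $j<j_0$, it is at most $e\,4^j$, because $j_0^j/j!\le2^je^{j_0/2}$. Both bounds are at most $(4e)^j$.
\end{proof}

By Theorems \ref{t:optimal} and \ref{t:general}(1), it follows that
\begin{equation}\label{eq:squeeze}
 \dd\big(\tfrac\pi2a-800e\,\ell^{-s}\big)\le\Nopt\le N\le\dd\big(\tfrac\pi2a+30\,\ell^{-s}\big)
\end{equation}
as soon as the first argument is positive.

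\subsection{The analytic weight}

For $s=0$ and $k\ge j_0$ we have $\log\frac{k+1}{j_0+1}\le\Si(j_0,k)\le\log\frac k{j_0}$. By \eqref{eq:D},
\begin{equation}\label{eq:analytic}
 j_0\,e^\si\le\dd(\si)+1\le(j_0+1)\,e^\si.
\end{equation}
Together with \eqref{eq:squeeze}, this proves Corollary \ref{c:examples}(1).

\subsection{Denjoy weights}

Let $0<s\le1$ and $\Phi(u):=\int_1^uv^{-s}\,dv$. Comparing the sums in \eqref{eq:D} with integrals gives
\[
 \Phi\big(\log(e\,\dd(\si))\big)=\Phi(\ell)+\si+O(1/j_0).
\]
For bounded $\si$ this implies $\log(e\,\dd(\si))=O(\ell)$. In this range, $(\Phi^{-1})'=(\Phi^{-1})^s=O(\ell^s)$. So a change of $\si$ by $O(\ell^{-s})$ changes $\log\dd(\si)$ by $O(1)$, and \eqref{eq:squeeze} gives $\Nopt\asymp N\asymp\dd(\frac\pi2a)$ as $j_0\to\infty$. For $s=1$ we have $\Phi=\log$, and therefore $\log\dd(\si)=e^\si\log j_0+O(1)$. This proves Corollary \ref{c:examples}(2).

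\begin{thebibliography}{99}

\bibitem{Bang} T. Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. \textbf{1} (1953), 137--152.

\bibitem{BP} M. Bhowmik and S. Pradhan, \emph{Quantitative uniqueness properties for functions on compact quasi-analytic manifolds}, arXiv:2606.04530.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 344--355.

\bibitem{Carleman} T. Carleman, \emph{Les fonctions quasi analytiques}, Gauthier-Villars, Paris, 1926.

\bibitem{H} I. I. Hirschman, Jr., \emph{On the distributions of the zeros of functions belonging to certain quasi-analytic classes}, Amer. J. Math. \textbf{72} (1950), 396--406.

\bibitem{JM} B. Jaye and M. Mitkovski, \emph{Quantitative uniqueness properties for $L^2$ functions with fast decaying, or sparsely supported, Fourier transform}, arXiv:1808.02149.

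\bibitem{MS} V. Matsaev and M. Sodin, \emph{Asymptotics of the Fourier and Laplace transforms in weighted spaces of analytic functions}, arXiv:math/0111037.

\bibitem{NSV} F. Nazarov, M. Sodin, and A. Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions}, Math. Scand. \textbf{95} (2004), 59--79.

\bibitem{P} R. Pierzcha{\l}a, \emph{Remez-type inequality on sets with cusps}, Adv. Math. \textbf{281} (2015), 508--552.

\bibitem{R22} A. Rainer, \emph{Quantitative tame properties of differentiable functions with controlled derivatives}, arXiv:2208.04006.

\bibitem{R26} A. Rainer, \emph{Effective quasianalytic Remez inequalities on tame sets}, arXiv:2606.08183.

\bibitem{R26b} A. Rainer, \emph{B\'ezout bounds and rational points on quasianalytic graphs}, arXiv:2610.21725.

\bibitem{Remez} E. J. Remez, \emph{Sur une propri\'et\'e des polyn\^omes de Tchebycheff}, Comm. Inst. Sci. Kharkow \textbf{13} (1936), 93--95.

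\bibitem{Y} Y. Yomdin, \emph{Remez-type inequality for smooth functions}, arXiv:1306.3641.

\end{thebibliography}

\end{document}
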